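\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
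\newcommand{\kk}{\mathbf k}
\newcommand{\pp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vez}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Recollements and ladders for coherent algebras]
{Recollements and Ladders for coherent algebras\\ and Geigle--Lenzing projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the recollements of the category of coherent modules over an arbitrary coherent algebra on a noetherian scheme, by a valuative condition on simple modules. This extends Ruan's classification for weighted projective lines. For Geigle--Lenzing projective spaces of any dimension we obtain a combinatorial list of all recollements. We determine which of them extend to ladders, on the abelian and on the derived level, and compute the exact periods. The derived criterion is a finite set of numerical identities which does not depend on the field.
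\end{abstract}

\subjclass[2020]{14A22, 14F08, 16E35, 18E35}
\keywords{Recollement, ladder, coherent algebra, Geigle--Lenzing projective space, $p$-cycle}

\maketitle

\section{Introduction}

The subject of this paper is the set of recollements of a category of coherent sheaves. For a weighted projective line this set was determined by Ruan \cite[Thms.~1.1 and 1.2]{R}: a recollement with non-zero right-hand term is a reduction of weights, and it yields a periodic ladder of the bounded derived category. A weighted projective line can be regarded as a hereditary order on $\bbP^1$. We solve the classification problem for every coherent algebra on every noetherian scheme. No base field is needed, and nothing is assumed about dimension, regularity or properness.

Let $X$ be a noetherian scheme, $\cA$ a coherent $\cO_X$-algebra, and $\coh\cA$ the category of coherent right $\cA$-modules. Let $\Sim\cA$ be the disjoint union, over all points $x\in X$, of the sets of isomorphism classes of simple $\cA_x$-modules. A Serre subcategory $\cS$ of $\coh\cA$ determines the set $V(\cS)\subseteq\Sim\cA$ of simple subquotients of stalks of its objects.

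Let $V\subseteq\Sim\cA$. If $\Spec K\to X$ is a field-valued point with image $x$, then a module over the pullback $\cA_K$ is also an $\cA_x$-module. We say that it has \emph{type $V$} if all its simple $\cA_x$-subquotients belong to $V$. We call $V$ \emph{stable} if the following holds for every morphism $\Spec O\to X$, with $O$ a discrete valuation ring, and every $\cA_O$-module $L$ which is free of finite rank over $O$: the generic fibre of $L$ has type $V$ if and only if its special fibre has type $V$.

\begin{Thm}\label{intro1}{\rm(See Theorem \ref{general})}
For a Serre subcategory $\cS$ of $\coh\cA$ the following are equivalent:
\begin{enumerate}
\item $\cS$ is the left-hand term of a recollement of $\coh\cA$;
\item the functor $\coh\cA\to\coh\cA/\cS$ has a right adjoint;
\item the functor $\coh\cA\to\coh\cA/\cS$ has a left adjoint;
\item $\cS=\coh(\cA/I)$ for a coherent ideal $I=I^2$;
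\item $V(\cS)$ is stable.
\end{enumerate}
The equivalence classes of recollements of $\coh\cA$ correspond bijectively to the stable subsets of $\Sim\cA$.
\end{Thm}

For a weighted projective line, a proper subset of $\Sim\cA$ is stable exactly when it consists of simple sheaves and omits at least one of them at each point. Thus Theorem \ref{intro1} contains Ruan's classification, as well as the description of localizing subcategories \cite[Prop.~9.2]{GL} on which it rests.

Idempotent ideals are known to classify the recollements of the category of all modules over a ring \cite{Ja,PV}, and of quasi-coherent sheaves on a locally noetherian scheme \cite{K}. The equivalence of (1), (3) and (4) is the expected analogue of these results. Serre subcategories were classified by Gabriel \cite{G} for $\cA=\cO_X$, and for affine $X$ in \cite{IK}. The substance of Theorem \ref{intro1} lies in conditions (2) and (5). The implication (2)$\Rightarrow$(3) is false for quasi-coherent modules.

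The answer becomes combinatorial for the orders obtained from Lenzing's $p$-cycle construction \cite{L}. Let $X$ be connected, let $D_1,\dots,D_n$ be connected effective Cartier divisors, and let $\pp=(p_1,\dots,p_n)$ be positive integers. Inserting the weight $p_i$ along $D_i$ gives an order $\Lambda=\Lambda(\pp)$, see Section \ref{cycles}. For hyperplanes in general position in $\bbP^d$, the category $\coh\Lambda$ is that of coherent sheaves on a Geigle--Lenzing projective space \cite{HIMO,IL}.

A \emph{stratum} is a pair $(J,Z)$, where $J\subseteq\{1,\dots,n\}$ and $Z$ is a connected component of $\bigcap_{i\in J}D_i$. Put $G_J=\prod_{i\in J}\bbZ/p_i\bbZ$. A \emph{pattern} $E$ assigns a subset $E_{J,Z}\subseteq G_J$ to each stratum, so that $E_{J,Z}$ is the projection of $E_{J',Z'}$ whenever $J\subseteq J'$ and $Z'\subseteq Z$. We write $E_i=E_{\{i\},D_i}$, and $\wt E_{J,Z}$ for the preimage of $E_{J,Z}$ in $\bbZ^J$. The sets of a pattern are either all empty or all non-empty.

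\begin{Thm}\label{intro2}{\rm(See Theorems \ref{patterns} and \ref{abelian})}
The equivalence classes of recollements of $\coh\Lambda$ correspond bijectively to the patterns. For a non-empty pattern $E$, the quotient functor lies in a doubly infinite sequence of adjoint functors if and only if $E_{J,Z}=\prod_{i\in J}E_i$ for all strata, that is, if and only if it is a reduction of weights. Otherwise neither of its two adjoints is exact.
\end{Thm}

On the derived level there are many more ladders. Let $\cS_E=\coh(\Lambda/I_E)$ be the left-hand term attached to $E$. Order $\bbZ^J$ componentwise, and let $\one_K$ be the characteristic vector of $K\subseteq J$. Put $\delta_{J,Z}(a,c)=1$ if $a\le c$ and the box $[a,c]$ is disjoint from $\wt E_{J,Z}$, and $\delta_{J,Z}(a,c)=0$ otherwise.

\begin{Thm}\label{intro3}{\rm(See Theorem \ref{derived})}
Let $X$ be smooth and projective over a field, and let the $D_i$ be smooth with simple normal crossings. Then
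\begin{equation}\label{row}
D^b(\coh(\Lambda/I_E))\longrightarrow D^b(\coh\Lambda)\longrightarrow D^b(\coh\Lambda/\cS_E)
\end{equation}
is the middle row of a recollement if and only if
\begin{equation}\label{numerical}
\sum_{K\subseteq J}(-1)^{|K|}\,\delta_{J,Z}(a,b-\one_K)=0
\end{equation}
for every stratum $(J,Z)$ and all distinct $a,b\in\bbZ^J\setminus\wt E_{J,Z}$ with $0\le b_i-a_i<p_i$ for $i\in J$. In this case \eqref{row} extends to an infinite ladder, whose period is the length of the orbit of $E$ under translation by $(1,\dots,1)$.
\end{Thm}

A priori the condition on \eqref{row} is the vanishing of certain Betti numbers of monomial ideals, and such numbers can depend on the characteristic. We show that a minimal obstruction is always one-dimensional, so that an Euler characteristic detects it. Periodicity was previously established for reductions of weights on curves \cite{R}, for the standard decomposition of a root stack along one divisor \cite{BD}, and for hereditary orders \cite{Ba}. Particular recollements of $\coh\Lambda$ were used in \cite{LO} to construct tilting objects.

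For example, the Geigle--Lenzing plane of weight type $(2,2,2)$ has $405$ recollements with non-zero right-hand term. Exactly $175$ of them lift to the derived category, and only $27$ are reductions of weights. This plane also shows that the form of the right-hand term in Ruan's theorem is special to dimension one.

\begin{Thm}\label{intro4}{\rm(See Theorem \ref{exotic})}
The Geigle--Lenzing plane of weight type $(2,2,2)$ over a field $\kk$ has a recollement with left-hand term $\md(\kk\times\kk\times\kk)$ which lifts to the derived category, and whose right-hand term is not equivalent to $\coh\cB$ for any coherent algebra $\cB$ on any noetherian scheme.
\end{Thm}

We treat only those derived recollements which come from abelian ones. For weighted projective curves over an algebraically closed field all admissible subcategories are described by Elagin \cite{E}, and we make no such claim in higher dimension. Nor do we consider stable categories, for which we refer to \cite{C,R,W}.

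Section 2 contains background on Serre subcategories and idempotent ideals. Theorem \ref{intro1} is proved in Section 3. In Section 4 we turn to $\pp$-cycles and prove the other three theorems.

\section{Preliminary}

In this section and the next, $X$ is a noetherian scheme and $\cA$ is a coherent $\cO_X$-algebra. Modules are right modules unless stated otherwise. An \emph{ideal} of $\cA$ is a coherent two-sided ideal.

\subsection{Recollements and ladders}
A \emph{recollement} of an abelian category $\cC$ consists of functors $i_*:\cC'\to\cC$ and $j^*:\cC\to\cC''$ between abelian categories and adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, such that $i_*,j_!,j_*$ are fully faithful and the essential image of $i_*$ is $\Ker j^*$. Then $\cS=\Ker j^*$ is a Serre subcategory and $j^*$ identifies $\cC''$ with $\cC/\cS$, see \cite{PV}. Recollements with the same $\cS$ are called \emph{equivalent}.

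Let $\cS$ be any Serre subcategory of $\cC$. It is \emph{localizing}, respectively \emph{colocalizing}, if $\cC\to\cC/\cS$ has a right, respectively left, adjoint. An \emph{$\cS$-isomorphism} is a morphism with kernel and cokernel in $\cS$. An object $N$ is \emph{$\cS$-closed} if $\Hom(-,N)$ inverts $\cS$-isomorphisms. The subcategory $\cS$ is localizing if and only if every object has an $\cS$-isomorphism to an $\cS$-closed object \cite[Ch.~III]{G}. If $N$ is $\cS$-closed, or if $\Hom(M,-)$ inverts $\cS$-isomorphisms, then $\Hom_{\cC}(M,N)=\Hom_{\cC/\cS}(M,N)$.

A recollement of a triangulated category amounts to an admissible subcategory $\cT$. If there is a Serre functor $\nu$, the recollement extends to an infinite ladder, given by the iterated orthogonals of $\cT$ \cite{J}. Serre duality gives $\cT^{\perp\perp}=\nu\cT$. The \emph{period} of the ladder is the least $m\ge1$ with $\nu^m\cT=\cT$. One step thus consists of two orthogonals, as in the theorems of \cite{R}; in \cite{BD} single orthogonals are counted.

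\subsection{Serre subcategories of $\coh\cA$}
For $x\in X$ let $\iota_x:\Spec\cO_{X,x}\to X$ be the canonical morphism. If $T$ is a finitely generated $\cA_x$-module, then $\iota_{x*}T$ is quasi-coherent and has a coherent submodule with stalk $T$ at $x$. Moreover, for $M\in\coh\cA$ every submodule of $M_x$ is the stalk of a coherent submodule of $M$.

Let $\Supp M\subseteq\Sim\cA$ be the set of simple subquotients of stalks of $M$. The stalk of $\cA/\Ann M$ at $x$ embeds in a finite direct sum of copies of $M_x$. Hence
\begin{equation}\label{ann}
\Supp M=\Supp(\cA/\Ann M)=\{T\in\Sim\cA\mid T\cdot\Ann M=0\}.
\end{equation}
The next lemma is proved by Gabriel's argument \cite[Ch.~VI]{G}; for affine $X$ see \cite{IK}.

\begin{Lem}\label{support}
Let $\cS$ be a Serre subcategory of $\coh\cA$. Then $M\in\cS$ if and only if $\Supp M\subseteq V(\cS)$.
\end{Lem}

\begin{proof}
Let $\Supp M\subseteq V(\cS)$ and $M\neq0$. We use noetherian induction on the closed set $\{x\mid M_x\ne0\}$. Let $x$ be a generic point of this set. Then $M_x$ has finite length, and by induction every subquotient of $M$ with zero stalk at $x$ lies in $\cS$. After filtering $M$ we may assume that $T=M_x$ is simple. Since $T\in V(\cS)$, there is $N\in\cS$ with $N_x\cong T$. Let $M'$ and $N'$ be the images of $M$ and $N$ in $\iota_{x*}T$. Then $M'\cap N'\in\cS$, while $\Ker(M\to M')$ and $M'/(M'\cap N')$ have zero stalk at $x$. So $M\in\cS$.
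\end{proof}

We say that $\cS$ is \emph{bounded} by an ideal $I$ if $\cA/I\in\cS$ and $I$ annihilates every object of $\cS$.

\begin{Lem}\label{bounded}
If $\cS$ is bounded by $I$, then $I=I^2$ and $\cS=\coh(\cA/I)$. Every colocalizing Serre subcategory is bounded.
\end{Lem}

\begin{proof}
By Lemma \ref{support}, $\cS$ contains $\coh(\cA/I)$ and $\cA/I^2$. This gives the first statement.

Suppose that the quotient functor $j^*$ has a left adjoint $j_!$, and let $I'$ be the image of $j_!j^*\cA\to\cA$. Then $\cA/I'\in\cS$, and every morphism from $\cA$ to an object of $\cS$ vanishes on $I'$. Put $I=\Ann(\cA/I')$. By \eqref{ann} and Lemma \ref{support}, $\cS$ contains $\cA/I$, and it contains $\cA/\Ann M$ for each $M\in\cS$. Therefore $I\subseteq I'\subseteq\Ann M$.
\end{proof}

\subsection{Idempotent ideals}
The following construction is familiar from almost ring theory \cite[Ch.~2]{GR}.

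\begin{Lem}\label{ideal}
Let $I=I^2$ be an ideal of $\cA$, and put $\wt I=I\otimes_{\cA}I$ and $\cS=\coh(\cA/I)$. There is a recollement
\[
\xymatrix@C=2.6cm{
\coh(\cA/I)\ar[r]|{\,i_*\,}
&\coh\cA\ar[r]|{\,j^*\,}
\ar@/_1.5pc/[l]_{-\otimes_{\cA}\cA/I}\ar@/^1.5pc/[l]^{\shom_{\cA}(\cA/I,-)}
&\coh\cA/\cS.
\ar@/_1.5pc/[l]_{-\otimes_{\cA}\wt I}\ar@/^1.5pc/[l]^{\shom_{\cA}(\wt I,-)}
}
\]
\end{Lem}

\begin{proof}
Since $I=I^2$, the subcategory $\cS$ is Serre, and the left half is clear. For any ideal $I$, the kernels and cokernels of the natural maps $M\otimes I\to M$ and $\rho:M\to\shom(I,M)$ are annihilated by $I$. This follows from the identities $(\sum m\otimes a)c=(\sum ma)\otimes c$ and $\varphi c=\rho(\varphi(c))$ for local sections $c$ of $I$. So these maps are $\cS$-isomorphisms, and the functors $-\otimes I$ and $\shom(I,-)$ preserve $\cS$-isomorphisms. Both functors vanish on $\cS$, because $I=I^2$.

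By right exactness, $-\otimes I$ sends $\cS$-isomorphisms to surjective $\cS$-isomorphisms, and these to isomorphisms. Hence $-\otimes\wt I$ inverts $\cS$-isomorphisms. Dually, so does $\shom(\wt I,-)$. By adjunction, $\shom(\wt I,N)$ is $\cS$-closed and $\Hom(M\otimes\wt I,-)$ inverts $\cS$-isomorphisms. Consequently
\[
\Hom(M\otimes\wt I,N)\cong\Hom_{\coh\cA/\cS}(M,N)\cong\Hom(M,\shom(\wt I,N)).
\]
The resulting adjoints of $j^*$ are fully faithful, since the unit $\mathrm{id}\to j^*j_!$ and the counit $j^*j_*\to\mathrm{id}$ are invertible.
\end{proof}

\begin{Lem}\label{nakayama}
Let $A$ be a module-finite algebra over a noetherian local ring, and let $I=I^2$ and $I'$ be ideals of $A$. If $I$ annihilates all simple $A/I'$-modules, then $I\subseteq I'$.
\end{Lem}

\begin{proof}
The image of $I$ in $A/I'$ is idempotent and lies in the radical. It is zero by Nakayama's lemma.
\end{proof}

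\section{Recollements for coherent algebras}

We first express stability by means of idempotents in the completed stalks of $\cA$. Then we show that these idempotents force a Serre subcategory to be bounded.

\subsection{Stable sets}\label{stable}
Let $V\subseteq\Sim\cA$ and $y\in X$. Write $R=\cO_{X,y}$, with maximal ideal $\fm$, and $A=\cA_y$. A hat denotes $\fm$-adic completion. Idempotents lift modulo the radical of $\wh A$. So we can choose an idempotent $e=e_y\in\wh A$ which acts as $0$ on the simple $A$-modules in $V$ and as $1$ on the others.

\begin{Lem}\label{local}
\begin{enumerate}
\item An $A/\fm A$-module $W$ has all its simple subquotients in $V$ if and only if $We=0$.
\item A finitely generated $A$-module $M$ has all its simple subquotients in $V$ if and only if $\wh Me=0$.
\item Let $V$ be stable and $\fq\in\Spec\wh R$. A finitely generated module $W$ over $\wh A\otimes_{\wh R}\kappa(\fq)$ has type $V$ if and only if $We=0$.
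\end{enumerate}
\end{Lem}

\begin{proof}
Statement (1) holds because $W$ has a finite filtration with semisimple factors. Statement (2) follows from (1) for $M/\fm M$, Nakayama's lemma, and the exactness of $M\mapsto\wh Me$.

For (3) we may assume by (1) that $\fq$ is not maximal. Then $\wh R/\fq$ is dominated by a discrete valuation ring $O$ with fraction field $\kappa(\fq)$ \cite[Tag 00PH]{St}. Let $\pi$ be a uniformizer, and let $L\subseteq W$ be the $\wh A\otimes_{\wh R}O$-submodule generated by a basis of $W$. It is free of finite rank over $O$, and $Le$ is a direct summand. Thus $We=0$ if and only if $(L/\pi L)e=0$. By (1) this means that $L/\pi L$ has type $V$, and by stability that $W$ has type $V$.
\end{proof}

\begin{Lem}\label{stablesets}
\begin{enumerate}
\item If $I=I^2$, then $V(\coh(\cA/I))$ is stable.
\item Every stable set $V$ equals $V(\cS)$ for some Serre subcategory $\cS$.
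\end{enumerate}
\end{Lem}

\begin{proof}
(1) Since $I=I^2$, a module has type $V(\coh(\cA/I))$ if and only if $I$ annihilates it. Let $L$ be as in the definition of stability, and let $\pi\in O$ be a uniformizer. The generic fibre is annihilated by $I$ if and only if $LI=0$. The special fibre is annihilated by $I$ if and only if $LI\subseteq\pi L$. In the latter case $LI=LI^2\subseteq\pi LI$, so again $LI=0$.

(2) Let $\cS=\{M\mid\Supp M\subseteq V\}$. Let $T\in V$ be a simple $\cA_x$-module, and choose a coherent $M\subseteq\iota_{x*}T$ with $M_x=T$. It suffices to prove $M\in\cS$. If $M_y\ne0$, then $y$ is a specialization of $x$ and $M_y\subseteq T$. Hence $\wh{M_y}$ embeds in $T\otimes_R\wh R$, which is a finitely generated module over $\kappa(x)\otimes_R\wh R$. Its fibre at any prime of this ring has type $V$, so it is annihilated by $e_y$ by Lemma \ref{local}(3). By Nakayama's lemma, $(T\otimes_R\wh R)e_y=0$. Now apply Lemma \ref{local}(2).
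\end{proof}

\subsection{Boundedness}
The following proposition is the main step towards Theorem \ref{intro1}.

\begin{Prop}\label{key}
Let $\cS$ be a Serre subcategory of $\coh\cA$. If $\cS$ is localizing, or if $V=V(\cS)$ is stable, then $\cS$ is bounded.
\end{Prop}

\begin{proof}
Suppose that $\cS$ is not bounded.

\emph{Step 1: reduction to a prime algebra.} For an ideal $H$ put $\cS_H=\cS\cap\coh(\cA/H)$. Each hypothesis passes to the pair $(\cA/H,\cS_H)$. For stability this follows from $V(\cS_H)=V\cap\Sim(\cA/H)$. For the other hypothesis, let $M\in\coh(\cA/H)$ and let $M\to M'$ be an $\cS$-isomorphism with $M'$ being $\cS$-closed. Then $M\to\shom(\cA/H,M')$ is an $\cS_H$-isomorphism to an $\cS_H$-closed object.

Factoring out an ideal which is maximal among those with $\cS_H$ unbounded, we may assume that for every $H\ne0$ there is an ideal $I(H)\supseteq H$ which annihilates $\cS_H$ and satisfies $\cA/I(H)\in\cS$. Note that $\cA\notin\cS$, since otherwise $\cS$ is bounded by $0$.

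Suppose that $HH'=0$ for non-zero ideals $H,H'$. For $M\in\cS$ we have $M/MH\in\cS_H$ and $MH\in\cS_{H'}$, so $I(H)I(H')$ annihilates $M$. Also $\cA/I(H)I(H')\in\cS$ by Lemma \ref{support}. This contradicts unboundedness. Hence products of non-zero ideals of $\cA$ are non-zero.

Replace $X$ by the relative spectrum of the centre of $\cA$, which is finite over $X$. This changes neither $\coh\cA$, nor the ideals, nor $\Sim\cA$. A module which tests stability over the new base also does so over the old one, so our hypotheses persist. Now $X$ is integral, with generic point $\eta$, the algebra $\cA$ is torsion-free, and $\cA_\eta$ is central simple. Choose a dense open set $U$ on which $\cA$ is an Azumaya algebra. Every $M\in\cS$ has $M_\eta=0$, for otherwise $\Ann M=0$, and $\cA\in\cS$ by \eqref{ann} and Lemma \ref{support}.

With the notation of Section \ref{stable}, we claim:
\begin{itemize}
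\item[$(*)$] for each $y\in X$ and each $\fq\in\Spec\wh R$ lying over $U$, the image of $e_y$ in the simple algebra $\wh A\otimes\kappa(\fq)$ is non-zero.
\end{itemize}

\emph{Step 2: proof of $(*)$ when $V$ is stable.} Suppose that $(*)$ fails for a prime $\fq$ over $x\in U$. By Lemma \ref{local}(3), the unique simple $\cA_x$-module lies in $V$. Hence $e_x=0$. Apply Lemma \ref{local}(3) again, at $x$, to a prime of $\wh{\cO}_{X,x}$ over $\eta$. We find that the simple $\cA_\eta$-module lies in $V$, contrary to Step 1.

\emph{Step 3: proof of $(*)$ when $\cS$ is localizing.} Suppose that $(*)$ fails for $y$ and $\fq$, and put $e=e_y$. The direct summand $e\wh A$ of $\wh A$ has zero fibre at $\fq$, so $se=0$ for some $s\in\wh R\setminus\fq$. Since $e_\eta=1$, we have $y\ne\eta$. Choose $0\ne f\in\fm$ and a coherent ideal $\fg\subseteq\cO_X$ with $\fg_y=fR$. For $r\ge1$ put $I_r=I(\fg^r\cA)$, and let $\wh I_r\subseteq\wh A$ be its completed stalk. By Lemma \ref{bounded}, $\wh I_r$ is idempotent modulo $f^r$. It annihilates the simple $A$-modules in $V$, as these belong to $V(\cS_{\fg^r\cA})$. Lemma \ref{nakayama} gives $\wh I_r\subseteq\wh Ae\wh A+f^r\wh A$, whence
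\begin{equation}\label{divide}
s\wh I_r\subseteq f^r\wh A.
\end{equation}

Let $\cA\to\cA'$ be an $\cS$-isomorphism to an $\cS$-closed coherent module. It is an isomorphism at $\eta$. So it is injective, and some $0\ne c\in R$ annihilates $(\cA'/\cA)_y$. The torsion-free module $N_r=\shom(I_r,\cA)$ contains $\cA$. The quotient $N_r/\cA$ is annihilated by $I_r$, as in the proof of Lemma \ref{ideal}, so it lies in $\cS$. Therefore $\cA\to\cA'$ extends to a morphism $N_r\to\cA'$. This morphism is an isomorphism at $\eta$, hence injective. It follows that $c$ annihilates $(N_r/\cA)_y$, and hence its completion $\Hom_{\wh A}(\wh I_r,\wh A)/\wh A$, for every $r$.

The elements $f$ and $c$ are non-zero-divisors on $\wh A$. By \eqref{divide}, $u\mapsto f^{-r}su$ is a homomorphism $\wh I_r\to\wh A$. Its product with $c$ is left multiplication by an element of $\wh A$. Evaluating at $u=f^r$ gives $cs\in f^r\wh A$. This holds for all $r$, so $cs=0$ by Krull's intersection theorem. As $\wh R\subseteq\wh A$, we get $s=0$, a contradiction.

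\emph{Step 4: conclusion.} Let $\ff\subseteq\cO_X$ be the ideal of $X\setminus U$. For $y\in U$, claim $(*)$ shows that the unique simple $\cA_y$-module is not in $V$. So each object of $\cS$ vanishes on $U$ and is annihilated by some power of $\ff$.

Let $y\in X$. By $(*)$, the $\wh R$-module $\wh A/\wh Ae_y\wh A$ has zero fibre at all primes over $U$. So it is annihilated by $\ff^r$ for some $r$. Put $I=I(\ff^{r+1}\cA)$. By Lemma \ref{local}(2), the completed stalk of $I$ at $y$ contains $e_y$. Hence $\ff^r\cA\subseteq I$ holds at $y$, and thus on an open neighbourhood $U_y$. For $M\in\cS$ the module $M/M\ff^{r+1}$ is annihilated by $I$. So $M\ff^r=M\ff^{r+1}$ on $U_y$, and therefore $M\ff^r=0$ on $U_y$. Finitely many $U_y$ cover $X$. We conclude that $\cS=\cS_H$ for $H=\ff^r\cA$ with $r$ large. Then $\cS$ is bounded by $I(H)$, a contradiction.
\end{proof}

\subsection{Recollements of $\coh\cA$}

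\begin{Thm}\label{general}
Conditions {\rm(1)--(5)} of Theorem \ref{intro1} are equivalent. The assignments $I\mapsto\cS=\coh(\cA/I)$ and $\cS\mapsto V(\cS)$ give bijections between idempotent ideals of $\cA$, equivalence classes of recollements of $\coh\cA$, and stable subsets of $\Sim\cA$. Every recollement is equivalent to one as in Lemma \ref{ideal}.
\end{Thm}

\begin{proof}
Condition (1) implies (2) and (3). By Lemma \ref{bounded} and Proposition \ref{key}, each of (2), (3) and (5) implies (4). By Lemmas \ref{ideal} and \ref{stablesets}(1), condition (4) implies (1) and (5). The ideal $I$ is the annihilator of $\cS$, and $\cS$ is determined by $V(\cS)$ by Lemma \ref{support}. Every stable set occurs by Lemma \ref{stablesets}(2).
\end{proof}

In dimension one this extends \cite[Thm.~1.1]{R} to all orders, hereditary or not, on curves of any genus.

\begin{Cor}\label{curves}
Let $X$ be connected and regular of dimension one, and let $\cA$ be torsion-free with central simple generic fibre. Let $p(y)$ be the number of simple $\cA_y$-modules at a closed point $y$. The recollements of $\coh\cA$ with non-zero right-hand term correspond to the choices, for each closed point $y$, of a proper subset of these simple modules. Up to equivalence there are $\prod_y(2^{p(y)}-1)$ of them.
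\end{Cor}

\begin{proof}
Suppose that a stable set $V(\cS)$ contains all simple modules at some point. By Lemma \ref{local}(3) it contains the simple module at the generic point. Then $\cS$ contains a module with zero annihilator, so $\cS=\coh\cA$.

Conversely, let $V$ consist of a proper subset at each closed point. Then $e_y\ne0$, so $\wh\cA_y/\wh\cA_ye_y\wh\cA_y$ has finite length. It is zero when $p(y)=1$, which holds for almost all $y$. The kernel of the map from $\cA$ to the direct sum of these skyscraper sheaves is an idempotent ideal, and its stable set is $V$.
\end{proof}

\section{Recollements and Ladders for Geigle--Lenzing projective spaces}

In this section $X$ is a connected noetherian scheme, $D_1,\dots,D_n$ are non-empty connected effective Cartier divisors, and $\pp=(p_1,\dots,p_n)$ is a sequence of positive integers. No transversality is needed before Section \ref{derivedsection}. We write $\one_i=\one_{\{i\}}$ and $\one=(1,\dots,1)$.

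\subsection{The category of $\pp$-cycles}\label{cycles}
For $a,b\in\bbZ^n$ put
\[
\Lambda_{ab}=\cO_X\Big(\sum_i\big\lfloor (b_i-a_i)/p_i\big\rfloor D_i\Big).
\]
Let $B=\{a\in\bbZ^n\mid 0\le a_i<p_i\}$, and let $\Lambda=\Lambda(\pp)$ be the matrix algebra $(\Lambda_{ab})_{a,b\in B}$, with diagonal idempotents $\vez_a$. A coherent $\Lambda$-module $M$ is the same as a \emph{$\pp$-cycle}. This is a diagram $(M_a)$ in $\coh X$ over the poset $\bbZ^n$, with compatible identifications $M_{a+p_i\one_i}=M_a(D_i)$ under which $M_a\to M_{a+p_i\one_i}$ is the canonical map. Here $M_a=M\vez_a$ for $a\in B$. For hyperplanes in general position in $\bbP^d$, the category $\coh\Lambda$ is equivalent to that of coherent sheaves on the Geigle--Lenzing projective space of the same type \cite[Thm.~1.1]{IL}.

To describe the stalks, let $J\subseteq\{1,\dots,n\}$. Let $\Gamma_J$ be the ring with $\bbZ$-basis $\gamma(a,b)$, for $a\le b$ in $\bbZ^J$, where the pair $(a,b)$ is taken up to simultaneous translation by $\bigoplus_{i\in J}p_i\bbZ$. The multiplication is $\gamma(a,b)\gamma(b,c)=\gamma(a,c)$, and $\gamma(a,b)\gamma(b',c)=0$ if $b$ and $b'$ differ in $G_J$. Write $\vez_a=\gamma(a,a)$. The elements $t_i=\sum_{a\in G_J}\gamma(a,a+p_i\one_i)$ are central, and $\Gamma_J$ is free over $\bbZ[t_i\mid i\in J]$ on the $\gamma(a,b)$ with $0\le b_i-a_i<p_i$.

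For $x\in X$ put $J(x)=\{i\mid x\in D_i\}$, and let $Z(x)$ be the component of $\bigcap_{i\in J(x)}D_i$ through $x$. Choose local equations $f_i$ of the $D_i$ at $x$. The algebra $\Lambda_x$ is a tensor product of $n$ factors, and those with $i\notin J(x)$ are full matrix algebras. Hence $\Lambda_x$ is a full matrix algebra over
\begin{equation}\label{stalk}
A_x=\Gamma_{J(x)}\otimes_{\bbZ[t]}\cO_{X,x},\qquad t_i\mapsto f_i.
\end{equation}
The ring $A_x$ is semiperfect, and its radical is generated by $\fm_x$ and the $\gamma(a,b)$ with $a<b$. So the simple $\Lambda_x$-modules $T_\alpha$ are indexed by $\alpha\in G_{J(x)}$. For $a\in B$ we have $T_\alpha\vez_a\ne0$ if and only if $a$ maps to $\alpha$.

\subsection{Recollements of $\coh\Lambda$}
For a pattern $E$ and $x\in X$, put $E_x=E_{J(x),Z(x)}$. Let $e(x)$ be the sum of the $\vez_a$ over those $a\in B$ which map into $E_x$.

\begin{Thm}\label{patterns}
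For each pattern $E$ there is an ideal $I_E$ of $\Lambda$ with stalks $\Lambda_xe(x)\Lambda_x$. The assignment $E\mapsto\cS_E=\coh(\Lambda/I_E)$ is a bijection from patterns to equivalence classes of recollements of $\coh\Lambda$. A $\pp$-cycle $M$ lies in $\cS_E$ if and only if $(M_a)_x=0$ whenever $a$ maps into $E_x$.
\end{Thm}

\begin{proof}
Let $E$ be a pattern and $x\in X$. Let $U_x$ be the complement of the union of the strata which do not contain $x$. For $x'\in U_x$ we have $x\in Z(x')$, so $J(x')\subseteq J(x)$ and $Z(x)\subseteq Z(x')$. Thus $E_{x'}$ is the projection of $E_x$. The idempotents $e(x)$ and $e(x')$ therefore annihilate the same simple $\Lambda_{x'}$-modules. By Lemma \ref{nakayama} they generate the same ideal of $\Lambda_{x'}$. Hence the ideals $\Lambda e(x)\Lambda|_{U_x}$ glue to an idempotent ideal $I_E$, and the description of $\cS_E$ follows. The ideal $I_E$ determines the sets $E_x$, and these determine $E$.

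Conversely, let $I$ be an idempotent ideal. Put $E_x=\{\alpha\in G_{J(x)}\mid T_\alpha I\ne0\}$ and define $e(x)$ as before. Lemma \ref{nakayama} gives $I_x=\Lambda_xe(x)\Lambda_x$. If $x'$ specializes to $x$, then $I_{x'}=\Lambda_{x'}e(x)\Lambda_{x'}$, so $E_{x'}$ is the projection of $E_x$. Thus, for $x\in\bigcap_{i\in J}D_i$, the projection of $E_x$ to $G_J$ does not change under specialization. It is therefore constant on each connected component $Z$, and we call it $E_{J,Z}$. These sets form a pattern with $I_E=I$. Theorem \ref{general} completes the proof.
\end{proof}

\begin{Rem}
For a Geigle--Lenzing projective space of dimension $d$, the strata correspond to the sets $J$ with $|J|\le d$. A pattern is then a family of subsets $E_J\subseteq G_J$, for $|J|=\min(n,d)$, such that $E_J$ and $E_{J'}$ always have the same image in $G_{J\cap J'}$. For $d=1$ a non-empty pattern is just a list of non-empty subsets $E_i\subseteq\bbZ/p_i\bbZ$. Their complements are the sequences $\underline{q_i}$ of \cite[Thm.~1.1]{R}.
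\end{Rem}

\subsection{Ladders of $\coh\Lambda$}
For abelian categories, a ladder in the sense of \cite{GKP} is a prolongation of the adjoint triple $(j_!,j^*,j_*)$. Here a prolongation by one step in either direction already forces a doubly infinite one.

\begin{Thm}\label{abelian}
For the recollement of a non-empty pattern $E$ the following are equivalent:
\begin{enumerate}
\item $j_!$ is exact;
\item $j_*$ is exact;
\item $j^*$ lies in a doubly infinite sequence of adjoint functors;
\item $E_{J,Z}=\prod_{i\in J}E_i$ for all strata.
\end{enumerate}
In this case $\coh\Lambda/\cS_E\simeq\coh\Lambda(\pp')$, where $p'_i=|E_i|$.
\end{Thm}

\begin{proof}
Clearly (3) implies (1) and (2).

(4)$\Rightarrow$(3). This is the construction of \cite[Sect.~3]{R} in several variables. Let $\phi_i:\bbZ\to\bbZ$ be non-decreasing maps with $\phi_i(a+p'_i)=\phi_i(a)+p_i$, and let $\phi$ be their product. Then $(\phi^*M)_a=M_{\phi(a)}$ defines a functor $\phi^*:\coh\Lambda(\pp)\to\coh\Lambda(\pp')$. As a map of posets, $\phi$ has a left and a right adjoint. They are of the same kind, with $\pp$ and $\pp'$ interchanged. An adjunction $\phi\dashv\psi$ induces an adjunction $\psi^*\dashv\phi^*$. So $\phi^*$ lies in a doubly infinite adjoint sequence.

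Now let $\phi_i$ enumerate the preimage of $E_i$ in $\bbZ$, with $\phi_i(0)$ its least non-negative element. Then $\phi^*M=Me$, where $e$ is the sum of the $\vez_a$ with $a\in\prod_iE_i$, and $e\Lambda e=\Lambda(\pp')$. This is the quotient functor with kernel $\cS_E$.

(1)$\Rightarrow$(4). It suffices to show that every $E_x$ is the product of its projections. By Morita equivalence we may compute in $A=A_x$. Put $J=J(x)$, $e=\sum_{c\in E_x}\vez_c$ and $I=AeA$, and let $\wt E\subseteq\bbZ^J$ be the preimage of $E_x$. The functor $j_!j^*$ is exact, and monomorphisms of stalks extend to coherent modules. So by Lemma \ref{ideal} the left $A$-module $\wt I=I\otimes_AI$ is flat, hence projective. Since $I\wt I=\wt I$, it is a summand of a finite direct sum of copies of $Ae$. The kernel and cokernel of $\wt I\to A$ are annihilated on the left by $I$. Hence $eA\cong e\wt I$ is a projective left $eAe$-module.

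Let $b\in\bbZ^J$. The module $eA\vez_b$ is free over $\cO_{X,x}$ on the $\gamma(c,b)$ with $c\in\wt E$ and $0\le b_i-c_i<p_i$. Its rank is $|E_x|$, which is also the rank of every indecomposable projective $eAe$-module. So its top is simple, and thus one-dimensional over $\kappa(x)$. On the other hand, the top has a basis consisting of the $\gamma(c,b)$ with $c$ maximal in $\{c\in\wt E\mid c\le b\}$. This set therefore has a greatest element. Taking for $b$ the join of two elements of $\wt E$, we see that $\wt E$ is closed under joins.

Let $c^{(i)}\in\wt E$ for $i\in J$. By periodicity we can lower all coordinates of $c^{(i)}$ other than the $i$-th as far as we wish, without leaving $\wt E$. The join of the resulting elements is $(c^{(i)}_i)_{i\in J}$. So $\wt E$ is a product.

(2)$\Rightarrow$(4). Exactness of $j_*j^*$ implies that $\wt I$ is a projective right $A$-module. The same argument applies with the order of $\bbZ^J$ reversed.
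\end{proof}

\subsection{Ladders of $D^b(\coh\Lambda)$}\label{derivedsection}
From now on $X$ is smooth and projective of dimension $d$ over a field $\kk$, and the $D_i$ are smooth with simple normal crossings. We say that a pattern $E$ \emph{lifts} if \eqref{row} is the middle row of a recollement. For a stratum $(J,Z)$ put $\Gamma=\Gamma_J\otimes_{\bbZ}\kk$, and let $\bar\Gamma$ be its quotient by the ideal generated by the $\vez_c$ with $c\in E_{J,Z}$. The first lemma is the usual criterion for a homological epimorphism, compare \cite[Sect.~4]{GL}.

\begin{Lem}\label{tor}
The pattern $E$ lifts if and only if $\Tor_l^\Gamma(\bar\Gamma,\bar\Gamma)=0$ for all $l>0$ and all strata.
\end{Lem}

\begin{proof}
Put $\bar\Lambda=\Lambda/I_E$. At each point $x$ the $f_i$ form part of a regular system of parameters, so $\Lambda_x$ has global dimension $\dim\cO_{X,x}$ by \cite[Sect.~2.2]{IL}. Hence the first functor $i_*$ of \eqref{row} has the left adjoint $-\otimes^{\mathbf L}_\Lambda\bar\Lambda$ and the right adjoint $\mathbf R\shom_\Lambda(\bar\Lambda,-)$. It is fully faithful if and only if the counit $N\otimes_\Lambda^{\mathbf L}\bar\Lambda\to N$ is always invertible. On stalks this says that $\Tor_l^{\Lambda_x}(\bar\Lambda_x,\bar\Lambda_x)=0$ for all $l>0$.

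If $i_*$ is fully faithful, its image is admissible and consists of the complexes with cohomology in $\cS_E$. The Verdier quotient by this subcategory is $D^b(\coh\Lambda/\cS_E)$ by \cite[Thm.~3.2]{M}. So $E$ lifts if and only if $i_*$ is fully faithful.

Every stratum has the form $(J(x),Z(x))$. The homomorphism $\kk[t]_{(t)}\to\cO_{X,x}$ given by $t_i\mapsto f_i$ is faithfully flat. By \eqref{stalk}, the above Tor module corresponds under Morita equivalence to $\Tor_l^\Gamma(\bar\Gamma,\bar\Gamma)\otimes_{\kk[t]}\cO_{X,x}$. Finally, a finitely generated graded $\kk[t]$-module is zero if its localization at the origin is zero.
\end{proof}

Let $P=\kk[z_i\mid i\in J]$, graded by $\bbZ^J$. For a monomial ideal $\fa$ and $u\in\bbN^J$ put
\[
\beta_u(\fa)=\sum_l\dim\Tor_l^P(P/\fa,\kk)_u.
\]
This number depends only on the monomials in $\fa$ which divide $z^u$. It vanishes unless $z^u$ divides the least common multiple of the minimal generators of $\fa$, see \cite{MS}. The next lemma is the reason why the final criterion is numerical.

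\begin{Lem}\label{monomial}
Let $\fa$ and $\fb$ be non-zero proper ideals of $P$ generated by monomials dividing $z^m$, with $\beta_m(\fa)\ne0$ and $\beta_m(\fb)\ne0$. Assume that for all $u\ne0,m$,
\[
\beta_u(\fa)\ne0\ \Rightarrow\ z^{m-u}\in\fb
\qquad\text{and}\qquad
\beta_u(\fb)\ne0\ \Rightarrow\ z^{m-u}\in\fa.
\]
Then $\fa=\fb$ and $\beta_m(\fa)=1$.
\end{Lem}

\begin{proof}
Let $F$ be the minimal graded free resolution of $P/\fa$. Grade $F^*=\Hom_P(F,P)$ so that the dual of a basis element of degree $u$ has degree $m-u\ge0$. Let $W$ be the $\kk$-span of the basis elements of $F^*$ of degree $0$. Then $\dim W=\beta_m(\fa)$, and the differential vanishes on $W$ by minimality. Every other basis element has a degree $w$ with $z^w\in\fb$, by the hypothesis and because $z^m\in\fb$.

Consequently, in each degree $v\in\bbN^J$ with $z^v\notin\fb$, the complex $F^*$ equals $z^vW$ and has zero differential. The components of $H^*(F^*)$ in the degrees $v$ with $z^v\in\fb$ form a submodule. Factoring it out, we obtain a surjection of $P$-modules
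\begin{equation}\label{surjection}
\bigoplus_l\Ext^l_P(P/\fa,P)\longrightarrow W\otimes_{\kk}P/\fb.
\end{equation}
The source is annihilated by $\fa$, and $W\ne0$. So $\fa\subseteq\fb$, and by symmetry $\fa=\fb$.

Localize \eqref{surjection} at a minimal prime $\fp$ of $\fa$. The module $(P/\fa)_\fp$ has finite length $\ell>0$. By duality over the regular local ring $P_\fp$, the source also has length $\ell$. The target has length $\ell\dim W$. Hence $\dim W=1$.
\end{proof}

\begin{Thm}\label{derived}
A pattern $E$ lifts if and only if it satisfies the identities \eqref{numerical} of Theorem \ref{intro3}. In this case \eqref{row} extends to an infinite ladder. Its period is the least $r\ge1$ such that $E_{J,Z}+r\one=E_{J,Z}$ for all strata.
\end{Thm}

\begin{proof}
Fix a stratum and omit it from the notation. Put $\Sigma=\bbZ^J\setminus\wt E$. For $a,b\in\Sigma$ define
\[
\fa_a=(z^{c-a}\mid c\in\wt E,\ c\ge a),\qquad
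\fb_b=(z^{b-c}\mid c\in\wt E,\ c\le b).
\]
Grade $\Gamma$ by $\deg\gamma(a,c)=c-a$. The correspondence $\gamma(a,c)\leftrightarrow z^{c-a}$ identifies $\vez_a\Gamma$ with $P$ and $\vez_a\bar\Gamma$ with $P/\fa_a$. It turns the minimal free resolution of $P/\fa_a$ into the minimal graded projective resolution $F_a$ of $\vez_a\bar\Gamma$ over $\Gamma$. A basis element of degree $u$ gives a summand $\vez_{a+u}\Gamma$. In the same way, the left module $\bar\Gamma\vez_b$ corresponds to $P/\fb_b$.

\emph{Step 1: translation into Betti numbers.} As for artin algebras \cite{APT}, the vanishing of $\Tor_l^\Gamma(\bar\Gamma,\bar\Gamma)$ for $l>0$ is equivalent to
\begin{equation}\label{betti}
\beta_{b-a}(\fa_a)=0\quad\text{for all }a<b\text{ in }\Sigma.
\end{equation}
Indeed, \eqref{betti} says that each $F_a\otimes_\Gamma\bar\Gamma$ is zero in positive homological degrees. This implies the vanishing of Tor. Conversely, if Tor vanishes, then $F_a\otimes_\Gamma\bar\Gamma$ is a minimal projective resolution of the projective $\bar\Gamma$-module $\vez_a\bar\Gamma$, which gives \eqref{betti}.

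Computing Tor with the Koszul complex, we find
\begin{equation}\label{euler}
\sum_l(-1)^l\dim\Tor_l^P(P/\fa_a,\kk)_{b-a}=\sum_{K\subseteq J}(-1)^{|K|}\delta(a,b-\one_K).
\end{equation}
So \eqref{betti} implies \eqref{numerical}.

\emph{Step 2: a minimal obstruction.} Suppose that \eqref{betti} fails. Among the pairs $a<b$ in $\Sigma$ with $\beta_{b-a}(\fa_a)+\beta_{b-a}(\fb_b)>0$, choose one for which $\sum_i(b_i-a_i)$ is minimal. Put $m=b-a$ and $C=\wt E\cap[a,b]$. Then $C\neq\emptyset$, since one of the two ideals contains a divisor of $z^m$.

Consider the degree $m$ part of $F_a\otimes_\Gamma\bar\Gamma\vez_b$. A basis element of degree $c-a$ contributes to it only if $c\le b$ and $[c,b]\subseteq\Sigma$. The case $c=a$ is excluded because $C\ne\emptyset$, and the case $a<c<b$ by the choice of the pair. Only the basis elements of degree $m$ remain, and the differential between them is zero by minimality of $F_a$. The same argument applies to the resolution of $\bar\Gamma\vez_b$. Therefore
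\[
\beta_m(\fa_a)=\sum_l\dim\Tor^\Gamma_l(\vez_a\bar\Gamma,\bar\Gamma\vez_b)_m=\beta_m(\fb_b),
\]
and this number is non-zero.

Let $\fa=(z^{c-a}\mid c\in C)$ and $\fb=(z^{b-c}\mid c\in C)$. In degrees at most $m$ they have the same Betti numbers as $\fa_a$ and $\fb_b$. If $\beta_u(\fa)\ne0$ with $u\ne0,m$, then $a+u\in C$ by the choice of the pair, so $z^{m-u}\in\fb$. The symmetric statement holds as well. Lemma \ref{monomial} gives $\beta_m(\fa_a)=1$. Hence the sum \eqref{euler} equals $\pm1$.

Since $\wt E$ is periodic, each minimal generator of $\fa_a$ has degree less than $p_i$ in $z_i$. So $m_i<p_i$ for all $i\in J$, and the pair $(a,b)$ violates \eqref{numerical}. Together with Lemma \ref{tor}, this proves the first assertion.

\emph{Step 3: the period.} For $M,N\in D^b(\coh\Lambda)$ the complex $M$ is locally perfect, so there is a natural isomorphism
\[
\mathbf R\shom_X(\mathbf R\shom_\Lambda(M,N),\omega_X)\cong
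\mathbf R\shom_\Lambda(N,M\otimes^{\mathbf L}_\Lambda\shom_X(\Lambda,\omega_X)).
\]
By Serre duality on $X$, the functor $\nu=-\otimes^{\mathbf L}_\Lambda\shom_X(\Lambda,\omega_X)[d]$ is a Serre functor. So a recollement \eqref{row} extends to an infinite ladder. The $(a,b)$-component of the bimodule $\shom_X(\Lambda,\cO_X)$ is $\Lambda_{ba}^{-1}=\Lambda_{a,b+\pp-\one}$. Hence $\nu[-d]$ is induced by the exact autoequivalence which sends a $\pp$-cycle $(M_b)_b$ to $(M_{b+\pp-\one}\otimes\omega_X)_b$. By Theorem \ref{patterns} it carries $\cS_E$ onto $\cS_{E+\one}$. Distinct patterns give distinct subcategories, and the formula for the period follows.
\end{proof}

\begin{Rem}
For a non-empty product pattern each $\fa_a$ is generated by a single monomial $z^{c-a}$ with $c\in\wt E$, so \eqref{betti} holds. Thus all reductions of weights lift. The period is then the least common multiple of the least periods of the subsets $E_i\subseteq\bbZ/p_i\bbZ$. It divides the number ${\rm l.c.m.}(p_1,\dots,p_n)$ given in \cite[Thm.~1.2]{R}, but it can be smaller. For $\pp=(4)$ and $E_1=\{0,2\}$ it is $2$.
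\end{Rem}

\subsection{The plane of weight type $(2,2,2)$}
Let $D_1,D_2,D_3$ be the coordinate lines in $\bbP^2$, each with weight $2$. Indices are read modulo $3$. A non-empty pattern consists of non-empty sets $E_i\subseteq\bbZ/2\bbZ$ and sets $E_{i,i+1}\subseteq E_i\times E_{i+1}$ which project onto both factors.

If $E_i$ or $E_{i+1}$ has one element, then $E_{i,i+1}$ is the product. Otherwise there are seven choices: the product, four sets with three elements, and two diagonals. Condition \eqref{numerical} is vacuous for a set with three elements, and it fails for a diagonal with $b-a=(1,1)$. If $s$ of the seven choices are allowed, the number of patterns is $8+12+6s+s^3$. The values $s=7,5,1$ give the numbers $405$, $175$ and $27$ of the introduction.

\begin{Thm}\label{exotic}
Let $E_{i,i+1}=\{(0,0),(0,1),(1,1)\}$ for all $i$. Then $E$ lifts and $\cS_E\simeq\md(\kk\times\kk\times\kk)$. The category $\coh\Lambda/\cS_E$ is not equivalent to $\coh\cB$ for any coherent algebra $\cB$ on a noetherian scheme.
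\end{Thm}

\begin{proof}
We have just seen that $E$ lifts. By \eqref{stalk}, the algebra $\Lambda/I_E$ is supported at the three points $x_i=D_i\cap D_{i+1}$, and it is Morita equivalent to $\kk$ at each of them.

A simple object $T$ of $\coh\cB$ is supported at a closed point. So $\Hom(\cB,T)=H^0(T)\ne0$ and $\Ext^1(\cB,T)=H^1(T)=0$. It therefore suffices to show that $\coh\Lambda/\cS_E$ has no object $N$ with $\Hom(N,T)\ne0$ and $\Ext^1(N,T)=0$ for all simple objects $T$.

Suppose that $N$ exists, and put $Q=j_!N$. Let $T$ be a simple object of $\coh\Lambda$. Then $j^*T$ is zero if $T\in\cS_E$, and simple otherwise. Hence $\Hom(Q,T)\ne0$ if and only if $T\notin\cS_E$. An extension of $Q$ by $T$ splits after applying $j^*$, and by adjunction it splits in $\coh\Lambda$. Since $T$ is supported at a closed point $x$, we obtain $\Ext^1_{\Lambda_x}(Q_x,T_x)=0$. So $Q_x$ is projective at every closed point $x$.

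In particular, $Q_{x_i}$ is a direct sum of projective covers of the $T_\alpha$, with multiplicities $m_i(\alpha)$ which are positive exactly for $\alpha\in E_{i,i+1}$. Let $r_i$ be the multiplicity of the projective cover of $T_0$ in the stalk of $Q$ at the generic point of $D_i$. Localizing $Q_{x_i}$ at the generic points of $D_i$ and $D_{i+1}$ gives
\[
r_i=m_i(0,0)+m_i(0,1)>m_i(0,0)=r_{i+1}.
\]
Hence $r_1>r_2>r_3>r_1$, which is impossible.
\end{proof}

\begin{Rem}
Idempotent ideals which are not traces of finitely generated projective modules are classical; the augmentation ideal of the integral group ring of a non-trivial finite perfect group is an example. The obstruction used above is of a different kind: a compatible family of subsets need not be the support of a compatible family of measures. This phenomenon is known in the theory of contextuality \cite{ABKLM}, where patterns appear as possibilistic no-signalling models.
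\end{Rem}

\end{document}
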